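\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of almost sure scattering for the Klein-Gordon equations with Sobolev critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wang on almost sure scattering for the defocusing
energy critical Klein-Gordon equations in dimensions $d=4,5$, with data in $H^s\times H^{s-1}$
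randomized in phase space. We bound the random linear wave pointwise by a sum of plane wave
profiles and use this sum as a ghost weight in the energy. One Gronwall inequality then replaces
the bushes and the induction on scales. The proof works for $\frac12<s<1$, which contains the
earlier ranges $\frac{11}{12}<s<1$ ($d=4$) and $\frac{15}{16}<s<1$ ($d=5$).
\end{abstract}

\section{Introduction}

Let $d=4,5$, $p=\frac{d+2}{d-2}$ and $\NN(u)=|u|^{p-1}u$. This paper concerns the long time
behavior of solutions to
\begin{equation}\label{nlkg}
\left\{
\begin{array}{l}
u_{tt}-\Delta u+u+\NN(u)=0,\quad (t,x)\in\R\times\R^d;\\
(u,u_t)|_{t=0}=(u_0,u_1)\in\HH^s:=H^s\times H^{s-1}.
\end{array}
\right.
\end{equation}
Functions may be real or complex valued. The energy of \eqref{nlkg} is
\[
E(u,u_t)=\int_{\R^d}\frac12|u_t|^2+\frac12|\nabla u|^2+G(u)\,dx,\qquad
G(u):=\frac{|u|^2}{2}+\frac{|u|^{p+1}}{p+1},
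\]
and $p+1=\frac{2d}{d-2}$ is the Sobolev exponent of $H^1$. We write $K(t)$ for the linear
Klein-Gordon flow on pairs. It is unitary on each $\HH^s$, and its first component is
\[
\pi_1K(t)(u_0,u_1)=\cos(t\jb\nabla)u_0+\frac{\sin(t\jb\nabla)}{\jb\nabla}u_1 .
\]
For an interval $I$, put $S(I)=L^p_t(I,L^{2p}_x)$. Data of finite energy are covered by the
following theorem.

\begin{thm}[Nakanishi \cite{Nak}]\label{nakanishi}
There is a nondecreasing function $L:[0,\infty)\to[1,\infty)$ with the following property. For
each $(u_0,u_1)\in\HH^1$, \eqref{nlkg} has a global solution with $(u,u_t)\in C(\R,\HH^1)$ and
\[
\|u\|_{S(\R)}\le L(E(u_0,u_1)).
\]
\end{thm}

\begin{rem}
Nakanishi writes his bound in Besov type norms, and the Strichartz estimates convert it to the
form above. The same form is the deterministic input of \cite{CW}. It is the only result on the
nonlinear equation that we quote.
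\end{rem}

For $s<1$ the problem is supercritical, and norm inflation occurs \cite{CCT}. Since the works of
Bourgain \cite{Bou} and Burq-Tzvetkov \cite{BT08}, it has been known that random data can behave
much better. For the energy critical wave equation, Pocovnicu \cite{Poc} proved almost sure global
existence in dimensions $4$ and $5$. Almost sure scattering for randomized radial data is due to
Dodson-L\"uhrmann-Mendelson \cite{DLM} for $d=4$ and to Bringmann \cite{Br20} for $d=3$.
Bringmann \cite{Br21} removed the radial assumption for $d=4$, $s>\frac{11}{12}$, by randomizing
in phase space. His proof groups wave packets into bushes and uses induction on scales. Chen and
Wang \cite{CW} adapted it to \eqref{nlkg}, for $s>\frac{11}{12}$ if $d=4$ and $s>\frac{15}{16}$ if
$d=5$. For the wave equation with $d=4$, Spitz \cite{Spi} reached $s>\frac56$ through an
$L^1_tL^\infty_x$ estimate. That estimate uses a further randomization in the angular variable, so
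his result concerns different random data.

\subsection{Randomization procedure}

We keep the random data of \cite{CW}. Fix $\varphi\in C_0^\infty(\R^d)$ with $0\le\varphi\le1$,
equal to $1$ on $[-\frac14,\frac14]^d$ and supported in $[-1,1]^d$, whose translates
$\varphi_k=\varphi(\cdot-k)$, $k\in\Z^d$, sum to $1$. Let $P_k$ be the Fourier multiplier with
symbol $\varphi_k$. Let $\{X_k\}_{k\in\Z^d}$ on $\Omega_1$ and $\{Y_l\}_{l\in\Z^d}$ on $\Omega_2$
each be a family of independent, real, mean zero, uniformly sub-Gaussian random variables. For
$(f,g)\in\HH^s$ and $\omega=(\omega_1,\omega_2)\in\Omega:=\Omega_1\times\Omega_2$, set
\begin{equation}\label{data}
(f^\omega,g^\omega)=\sum_{k,l\in\Z^d}X_k(\omega_1)Y_l(\omega_2)
\big(P_k(\varphi_lf),P_k(\varphi_lg)\big).
\end{equation}
The series converges in $L^2(\Omega,\HH^s)$ by Lemmas \ref{orth} and \ref{khinchin} below. This
construction is a variant of the one in \cite{Br21}, which in turn builds on the physical space
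randomization of Murphy \cite{Mur}.

\begin{rem}\label{real}
If all the $X_k$ are independent, \eqref{data} is in general complex valued even for real $(f,g)$.
To obtain real data one takes $\varphi$ even and $X_{-k}=X_k$, with independence on a half
lattice. Our proof covers both conventions, because the coefficients enter only through
Lemma~\ref{khinchin}. For real data, only the real case of Theorem \ref{nakanishi} is needed.
\end{rem}

\subsection{Main result}

\begin{thm}\label{main}
Let $d=4,5$, $\frac12<s<1$ and $(f,g)\in\HH^s$. For almost every $\omega\in\Omega$, there is a
unique function $u$ such that
\[
(u,u_t)-K(t)(f^\omega,g^\omega)\in C(\R,\HH^1),\qquad u\in S(\R),
\]
\[
u(t)=\pi_1K(t)(f^\omega,g^\omega)-\int_0^t\frac{\sin((t-\tau)\jb\nabla)}{\jb\nabla}\NN(u(\tau))\,d\tau,
\qquad t\in\R.
\]
Moreover, there are $(u_0^\pm,u_1^\pm)\in\HH^1$ such that
\[
\lim_{t\to\pm\infty}\|(u(t),u_t(t))-K(t)(f^\omega,g^\omega)-K(t)(u_0^\pm,u_1^\pm)\|_{\HH^1}=0.
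\]
\end{thm}

Theorem \ref{main} contains the main theorem of \cite{CW}. Following \cite{Bou,DD}, we write
$u=F+v$ with $F=\pi_1K(t)(f^\omega,g^\omega)$, so that
\begin{equation}\label{forced}
v_{tt}-\Delta v+v+\NN(v+F)=0.
\end{equation}
The task is to bound the energy of $v$ uniformly in time. We do this in two steps.
\begin{itemize}
\item The energy of $v$ stays bounded if $F\in S(\R)$ and
\begin{equation}\label{idea}
|F(t,x)|^2\le\Lambda(t)\sum_j\frac{\alpha_j}{\jb{t+\theta_j\cdot x+b_j}^{3/2}},
\end{equation}
where $\Lambda\in L^1(\R)$, $\alpha_j\geq0$, $\sum_j\alpha_j<\infty$ and $|\theta_j|\le1$.
\item For $s>\frac12$, the random linear wave has these two properties almost surely.
\end{itemize}

For the first step, we multiply the energy density by a bounded function whose time derivative is
minus the sum in \eqref{idea}. This produces a negative term that absorbs the interaction between
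$F$ and $v$. For the second step, we show that each wave packet of $F$ is bounded by a single term
of that sum. Khinchin's inequality lets us add the \emph{squares} of these bounds, so it does not
matter how the packets overlap. No dyadic decomposition and no smallness of $F$ are needed.

Several ingredients come from earlier work. The multiplier is a version of Alinhac's ghost weight
\cite{Ali}. The closest precursor of the first step is Bringmann's interaction flux estimate
\cite{Br20}, in which the flux through light cones is integrated against the squared profile of a
radial linear wave. The use of wave packets, and of the energy flux along them, is from
\cite{Br21}. The observation that the mass term helps for $d=5$ is from \cite{CW}. Gronwall
arguments for the energy of $v$ appear in \cite{BT14,Poc}, and the reduction of scattering to an
energy bound follows \cite{Poc,DLM}. Our contribution is the pointwise bound \eqref{idea} and the
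weight built from it.

Section 2 contains the linear and probabilistic estimates. The two steps above are carried out in
Sections 3 and 4.

\medskip
\textbf{Some notations:} We put $\jb x=(1+|x|^2)^{1/2}$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
$\vec v=(v,v_t)$, $Q_k=k+[-1,1]^d$ and $\theta_k=k/\jb k$. Expectation is denoted by $\mathbb E$.
Implicit constants never depend on $k,l,t,x$. Solutions of \eqref{nlkg} and \eqref{forced} are
understood in the sense of Duhamel's formula.

\section{Linear estimates and probabilistic inequalities}

\subsection{Almost orthogonality}

\begin{lem}\label{orth}
Let $|\kappa|\le1$, $h\in H^\kappa$ and $h_l:=\varphi\,h(\cdot+l)$. Then
\[
\sum_{k,l\in\Z^d}\jb k^{2\kappa}\|\widehat{h_l}\|_{C^{d+1}(Q_k)}^2\lesssim\|h\|_{H^\kappa}^2 .
\]
\end{lem}

\begin{proof}
We have $H^{2d+1}(Q_k)\subset C^{d+1}(Q_k)$. The cubes $Q_k$ have bounded overlap, and
$\jb\xi\sim\jb k$ on $Q_k$. Hence the sum over $k$ is at most a constant times
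$\sum_{|\beta|\le2d+1}\|x^\beta h_l\|_{H^\kappa}^2$. It remains to see that, for
$\psi=x^\beta\varphi$, the map $h\mapsto(\psi(\cdot-l)h)_l$ is bounded from $H^\kappa$ to
$\ell^2H^\kappa$. For $\kappa=1$ this follows from the Leibniz rule and the bounded overlap of the
supports. For the same reason the adjoint map $(w_l)_l\mapsto\sum_l\psi(\cdot-l)w_l$ is bounded
from $\ell^2H^1$ to $H^1$, which gives the case $\kappa=-1$. Interpolation gives the other cases.
\end{proof}

\subsection{Estimates for the linear Klein-Gordon equation}

Since $p>2$ and $\frac1p+\frac d{2p}=\frac d2-1$, the standard Strichartz estimate applies to
$S(I)$; see \cite[Section 4]{IMN}. It states that if $w_{tt}-\Delta w+w=h$ on an interval
$I\ni t_0$, then
\begin{equation}\label{strichartz}
\|\vec w\|_{L^\infty(I,\HH^1)}+\|w\|_{S(I)}\le C_0\big(\|\vec w(t_0)\|_{\HH^1}+\|h\|_{L^1(I,L^2)}\big),
\end{equation}
where $C_0$ depends only on $d$.

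The next lemma is the usual stationary phase bound. We include the proof to make its uniformity
clear.

\begin{lem}\label{phase}
Let $B\subset\R^n$ be a ball of radius $R$, and let $\phi:B\to\R$ be smooth. Suppose that
$\nabla^2\phi\ge c\,\mathrm{Id}$ with $c>0$, and that $|\partial^\beta\phi|\le C$ for
$2\le|\beta|\le n+3$. Then for $b\in C_0^\infty(B)$, $y\in\R^n$ and $\lambda\in\R$,
\[
\Big|\int e^{i(y\cdot\eta+\lambda\phi(\eta))}b(\eta)\,d\eta\Big|
\lesssim_{n,R,c,C}\jb\lambda^{-n/2}\|b\|_{C^{n+1}} .
\]
\end{lem}

\begin{proof}
The square of the left side is at most
\[
\int_{|\zeta|\le2R}\Big|\int e^{i\lambda|\zeta|\psi_\zeta(\eta)}
b(\eta+\zeta)\overline{b(\eta)}\,d\eta\Big|\,d\zeta,\qquad
\psi_\zeta(\eta):=\frac{\phi(\eta+\zeta)-\phi(\eta)}{|\zeta|}.
\]
Let $\nu=\zeta/|\zeta|$. On $B\cap(B-\zeta)$ we have
$\psi_\zeta(\eta)=\int_0^1\partial_\nu\phi(\eta+\tau\zeta)\,d\tau$. Thus
$\partial_\nu\psi_\zeta\ge c$, and $|\partial_\nu^j\psi_\zeta|\lesssim1$ for $1\le j\le n+2$.
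Integrating by parts $n+1$ times in the direction $\nu$ when $|\lambda\zeta|\geq1$, we bound the
inner integral by a constant times $\jb{\lambda\zeta}^{-n-1}\|b\|_{C^{n+1}}^2$. Finally,
$\int_{|\zeta|\le2R}\jb{\lambda\zeta}^{-n-1}d\zeta\lesssim\jb\lambda^{-n}$.
\end{proof}

We now estimate a single wave packet. The bound \eqref{decay} is the Klein-Gordon form of the
improved dispersive estimate of Klainerman-Tataru \cite{KT}, and it is also used in \cite{CW}. One
integration by parts turns it into the bound \eqref{slab} by a plane wave profile.

\begin{lem}\label{packet}
Let $k\in\Z^d$, and let $a$ be smooth and supported in $Q_k$. Put
\[
U_a(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t\jb\xi)}a(\xi)\,d\xi,\qquad
\rho_k(t)=\jb{t/\jb k}.
\]
Then $\|U_a(t)\|_{L^2}\lesssim\|a\|_{C^0}$, and
\begin{align}
|U_a(t,x)|&\lesssim\rho_k(t)^{-3/2}\|a\|_{C^d},\label{decay}\\
|U_a(t,x)|^2&\lesssim\rho_k(t)^{-3/2}\jb{t+\theta_k\cdot x}^{-3/2}\|a\|_{C^{d+1}}^2.\label{slab}
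\end{align}
\end{lem}

\begin{proof}
The $L^2$ bound is Plancherel's theorem. Below we use that
$|\partial^\beta\jb\xi|\lesssim_\beta\jb\xi^{1-|\beta|}$, and that $\jb\xi\sim\jb k$ for
$|\xi-k|\le2d$.

Choose a unit vector $\nu$ with $k\in\R\nu$. Write $\xi=k+\tau\nu+\eta$ with $\eta\perp\nu$, so
that $|\tau|,|\eta|<d$ on $Q_k$. For fixed $\tau$, consider $\phi(\eta)=\jb k\jb\xi$ on the ball
$|\eta|<d$ in $\nu^\perp$. Its derivatives of each order $\ge2$ are bounded uniformly in $k$ and
$\tau$. Since $\jb\xi^2\ge1+|\eta|^2$,
\[
\nabla_\eta^2\phi=\frac{\jb k}{\jb\xi}\Big(\mathrm{Id}-\frac{\eta\otimes\eta}{\jb\xi^2}\Big)
\ge\frac{\jb k}{\jb\xi}\,\frac{\mathrm{Id}}{1+|\eta|^2}\gtrsim\mathrm{Id}.
\]
Apply Lemma \ref{phase} with $n=d-1\ge3$ and $\lambda=t/\jb k$, and integrate in $\tau$. This
gives \eqref{decay}.

Next, let $\mu(\xi)=1-\theta_k\cdot\xi/\jb\xi$. We have $\mu(k)=\jb k^{-2}$, and the derivatives of
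$\mu$ of each positive order are $O(\jb k^{-1})$ on $Q_k$. Hence
$\|\mu\|_{C^d(Q_k)}\lesssim\jb k^{-1}$. From
\[
t+\theta_k\cdot x=\theta_k\cdot\nabla_\xi\big(x\cdot\xi+t\jb\xi\big)+t\mu(\xi)
\]
and an integration by parts, we get
\[
(t+\theta_k\cdot x)U_a=U_b,\qquad b:=i\theta_k\cdot\nabla a+t\mu a,\qquad
\|b\|_{C^d}\lesssim\rho_k(t)\|a\|_{C^{d+1}} .
\]
Applying \eqref{decay} to $a$ and to $b$, we obtain
\[
|U_a|\lesssim\rho_k(t)^{-1/2}\jb{t+\theta_k\cdot x}^{-1}\|a\|_{C^{d+1}}.
\]
Multiply the $\frac32$ power of this inequality by the $\frac12$ power of \eqref{decay} to get
\eqref{slab}.
\end{proof}

\subsection{Probabilistic estimates}

Khinchin's inequality \cite[Lemma 3.1]{BT08} states that
$\|\sum_jz_jX_j\|_{L^r(\Omega)}\lesssim_r\|z_j\|_{\ell^2}$ for $2\le r<\infty$, whenever the $z_j$
are complex numbers and the $X_j$ are independent, real, mean zero and uniformly sub-Gaussian. We
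need it for the products $X_kY_l$.

\begin{lem}\label{khinchin}
Suppose that $\sum_{k,l}\|z_{k,l}\|_{L^2(\R^d)}^2<\infty$. Then $Z=\sum_{k,l}X_kY_lz_{k,l}$
converges unconditionally in $L^2(\Omega\times\R^d)$. For $2\le r<\infty$ and almost every $x$,
\[
\|Z(x)\|_{L^r(\Omega)}\lesssim_r\Big(\sum_{k,l}|z_{k,l}(x)|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For a finite sum, we use Khinchin's inequality in $\omega_1$, then Minkowski's inequality, then
Khinchin's inequality in $\omega_2$:
\[
\|Z(x)\|_{L^r(\Omega)}\lesssim\Big\|\sum_lY_lz_{k,l}(x)\Big\|_{L^r_{\omega_2}\ell^2_k}
\le\Big\|\sum_lY_lz_{k,l}(x)\Big\|_{\ell^2_kL^r_{\omega_2}}\lesssim\|z_{k,l}(x)\|_{\ell^2_{k,l}} .
\]
If $X_{-k}=X_k$, we first split the sum over $k$ into two half lattices. The case $r=2$,
integrated in $x$, gives the convergence. The bound passes to the limit by Fatou's lemma, along a
subsequence of partial sums that converges almost everywhere.
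\end{proof}

\section{Deterministic perturbation equations}

In this section $F\in S(\R)$ is a given function. We study \eqref{forced} for $t\ge0$, with data
$\vec v(0)\in\HH^1$. The first two subsections are standard; compare \cite{Poc,DLM}.

\subsection{Local existence}

By H\"older's inequality,
\begin{equation}\label{lip}
\|\NN(a)-\NN(b)\|_{L^1(I,L^2)}\le p\big(\|a\|_{S(I)}+\|b\|_{S(I)}\big)^{p-1}\|a-b\|_{S(I)} .
\end{equation}
Put $C_1=pC_0$, and define $\delta>0$ by $C_1(6\delta)^{p-1}=\frac14$.

\begin{pro}\label{local}
Equation \eqref{forced} has a unique maximal solution with $\vec v\in C([0,T^*),\HH^1)$ and
$v\in S([0,T])$ for all $T<T^*$. If $v\in S([0,T^*))$, then $T^*=\infty$, and $K(-t)\vec v(t)$
converges in $\HH^1$ as $t\to\infty$.
\end{pro}

\begin{proof}
Given data at time $t_0$, take $I=[t_0,t_1]$ so short that
\[
\|\pi_1K(t-t_0)\vec v(t_0)\|_{S(I)}+\|F\|_{S(I)}\le\delta.
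\]
By \eqref{strichartz} and \eqref{lip}, the Duhamel map sends the ball $\|v\|_{S(I)}\le2\delta$ to
itself and has Lipschitz constant at most $\frac14$ there. Its fixed point satisfies
$\vec v\in C(I,\HH^1)$. Any other solution lies in this ball once $I$ is shortened, so the solution
is unique.

If $v\in S([0,T^*))$, then $\NN(v+F)\in L^1([0,T^*),L^2)$. Therefore
\[
K(-t)\vec v(t)=\vec v(0)-\int_0^tK(-\tau)\big(0,\NN(v+F)(\tau)\big)\,d\tau
\]
converges in $\HH^1$ as $t\to T^*$. If $T^*$ were finite, we could restart the solution at $T^*$,
contrary to maximality.
\end{proof}

\subsection{Scattering from a bound on the energy}

\begin{pro}\label{stability}
If $E_0:=\sup_{0\le t<T^*}E(\vec v(t))$ is finite, then $v\in S([0,T^*))$.
\end{pro}

\begin{proof}
With $L=L(E_0)$ from Theorem \ref{nakanishi}, set
\[
n=\lceil(L/\delta)^p\rceil,\qquad A=3+2C_1(2L+\delta)^{p-1},\qquad \eta=\tfrac12A^{-n}\delta .
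\]
Choose $t_0<T^*$ with $\|F\|_{S([t_0,T^*))}\le\eta$. Let $\tilde u$ solve \eqref{nlkg} with data
$\vec v(t_0)$ at time $t_0$. Then $\|\tilde u\|_{S(\R)}\le L$, so we can cut $[t_0,\infty)$ into at
most $n$ consecutive intervals $[t_j,t_{j+1})$ on which $\tilde u$ has $S$ norm at most $\delta$.

Let $u=v+F$ and $z(t)=\|u-\tilde u\|_{S([t_0,t])}$. Suppose that $z(T)\le\delta$ for some
$T\in[t_0,T^*)$. The function $v-\tilde u$ has zero data at $t_0$ and solves the linear equation
with source $\NN(\tilde u)-\NN(u)$. For $t\in[t_j,t_{j+1}]$ with $t\le T$, we use
\eqref{strichartz}, and we apply \eqref{lip} separately on $[t_0,t_j]$ and $[t_j,t]$. This gives
\[
z(t)\le\eta+C_1(2L+\delta)^{p-1}z(t_j)+C_1(3\delta)^{p-1}z(t).
\]
The last term is at most $\frac14z(t)$, so $\eta+z(t)\le A(\eta+z(t_j))$. Since $z(t_0)=0$,
iteration gives $z(T)\le A^n\eta=\delta/2$. By continuity, $z\le\delta$ on all of $[t_0,T^*)$.
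Thus $\|v\|_{S([t_0,T^*))}\le L+\delta+\eta$.
\end{proof}

\subsection{Uniform energy bound by a ghost weight}

\begin{defi}\label{weight}
A plane wave weight is a countable sum
\[
W(t,x)=\sum_j\alpha_j\jb{t+\theta_j\cdot x+b_j}^{-3/2},
\]
where $\alpha_j\ge0$, $\sum_j\alpha_j<\infty$, $b_j\in\R$, and $\theta_j\in\R^d$ are any vectors
with $|\theta_j|\le1$.
\end{defi}

\begin{pro}\label{energy}
Let $F\in S(\R)$. Suppose that $|F(t,x)|^2\le\Lambda(t)W(t,x)$ almost everywhere, where $W$ is a
plane wave weight and $0\le\Lambda\in L^1(\R)$. Then $\sup_{0\le t<T^*}E(\vec v(t))<\infty$.
\end{pro}

\begin{proof}
Define
\[
m(t,x)=1+\sum_j\alpha_j\int_{t+\theta_j\cdot x+b_j}^\infty\jb\tau^{-3/2}\,d\tau .
\]
Then $m\in C^1$, both $m$ and $W$ are bounded, and
\begin{equation}\label{m}
m\ge1,\qquad m_t=-W,\qquad|\nabla m|\le W.
\end{equation}
Let $e=\frac12|v_t|^2+\frac12|\nabla v|^2+G(v)$ and $\EE(t)=\int me\,dx$, so that
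$\EE(t)\sim E(\vec v(t))$. With $R=\NN(v)-\NN(v+F)$, equation \eqref{forced} gives
$e_t=\operatorname{div}\Re(\bar v_t\nabla v)+\Re(\bar v_tR)$. Hence $\EE$ is locally absolutely
continuous, and
\begin{equation}\label{identity}
\EE'=\int m_te-\nabla m\cdot\Re(\bar v_t\nabla v)+m\Re(\bar v_tR)\,dx .
\end{equation}
To justify this, let $\chi_\varepsilon$ be a mollifier in $x$. The calculation is valid for
$\chi_\varepsilon*v$, with $\NN(\chi_\varepsilon*v)-\chi_\varepsilon*\NN(v+F)$ in place of $R$. On
compact subintervals of $[0,T^*)$, this function tends to $R$ in $L^1_tL^2_x$, and
$\chi_\varepsilon*\vec v\to\vec v$ in $C_t\HH^1$. So the integrated form of \eqref{identity} passes
to the limit.

Since $e-|v_t||\nabla v|\ge G(v)$, it follows from \eqref{m} and \eqref{identity} that
\[
\EE'\le-D+C\EE^{1/2}\|R\|_{L^2},\qquad D(t):=\int W\,G(v)\,dx<\infty .
\]
For $d=4,5$ we have $2\le2(p-1)\le p+1$, and hence $|v|^{2(p-1)}\lesssim G(v)$. For $d=5$ this
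uses the mass term in $G$. By the hypothesis on $F$,
\[
|R|\lesssim|F||v|^{p-1}+|F|^p\lesssim\big(\Lambda\,W\,G(v)\big)^{1/2}+|F|^p .
\]
Therefore, by Young's inequality,
\[
\EE'\le-D+C\EE^{1/2}\big(\Lambda^{1/2}D^{1/2}+\|F\|_{L^{2p}_x}^p\big)
\le C'\big(\Lambda+\|F\|_{L^{2p}_x}^p\big)(1+\EE).
\]
Gronwall's inequality now gives
\[
1+\EE(t)\le(1+\EE(0))\exp\big(C'\|\Lambda\|_{L^1}+C'\|F\|_{S(\R)}^p\big).\qedhere
\]
\end{proof}

\section{Almost sure scattering}

Fix $\frac12<s<1$ and $(f,g)\in\HH^s$, and let $F^\omega(t)=\pi_1K(t)(f^\omega,g^\omega)$. From now
on constants may depend on $s$ and $(f,g)$.

\begin{pro}\label{random}
There is a plane wave weight $W$, independent of $\omega$, such that for almost every $\omega$:
\begin{itemize}
\item[(i)] $F^\omega\in S(\R)$;
\item[(ii)] $|F^\omega(t,x)|^2\le\Lambda^\omega(t)W(t,x)$ almost everywhere, for some
$0\le\Lambda^\omega\in L^1(\R)$.
\end{itemize}
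\end{pro}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\omega$ as in Proposition \ref{random}, and solve \eqref{forced} with $F=F^\omega$ and
$\vec v(0)=0$. By Propositions \ref{energy}, \ref{stability} and \ref{local}, $v$ exists for all
$t\geq0$, belongs to $S([0,\infty))$, and $K(-t)\vec v(t)$ has a limit $(u_0^+,u_1^+)$ in $\HH^1$.
As $W(-t,x)$ is again a plane wave weight, the same argument applies to negative times. Then
$u=F^\omega+v$ has all the stated properties. If $u'$ is another solution in the stated class,
then $u'-F^\omega\in S(\R)$ solves \eqref{forced} with zero data, so $u'=u$ by
Proposition~\ref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
Define $f_l,g_l$ as in Lemma \ref{orth}, and set
\[
a_{k,l}^\pm=\tfrac12\varphi_k\big(\widehat{f_l}\mp i\jb\xi^{-1}\widehat{g_l}\big),\qquad
c_{k,l}=\jb k^s\sum_\pm\|a_{k,l}^\pm\|_{C^{d+1}} .
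\]
Lemma \ref{orth}, with $\kappa=s$ and $\kappa=s-1$, shows that $\sum_{k,l}c_{k,l}^2<\infty$. For
each $t$ we have, in $L^2(\Omega\times\R^d)$,
\[
F^\omega(t)=\sum_{k,l}X_kY_lF_{k,l}(t),\qquad
F_{k,l}(t,x):=\sum_\pm U_{a_{k,l}^\pm}(\pm t,x-l).
\]

\emph{Proof of (i).} By the $L^2$ bound in Lemma \ref{packet} and by \eqref{decay},
\[
\|F_{k,l}(t)\|_{L^{2p}}^p\le\|F_{k,l}(t)\|_{L^\infty}^{p-1}\|F_{k,l}(t)\|_{L^2}
\lesssim\big(\jb k^{-s}c_{k,l}\big)^p\rho_k(t)^{-3(p-1)/2}.
\]
Since $3(p-1)/2\ge2$ and $1/p<s$, integration in $t$ gives
$\|F_{k,l}\|_{S(\R)}\lesssim\jb k^{1/p-s}c_{k,l}\le c_{k,l}$. By Minkowski's inequality and
Lemma \ref{khinchin}, and because $p\geq2$,
\[
\|F^\omega\|_{L^{2p}(\Omega,S(\R))}\lesssim\Big\|\Big(\sum_{k,l}|F_{k,l}|^2\Big)^{1/2}\Big\|_{S(\R)}
\le\Big(\sum_{k,l}\|F_{k,l}\|_{S(\R)}^2\Big)^{1/2}<\infty .
\]

\emph{Proof of (ii).} We take
\[
W(t,x)=\jb t^{-3/2}+\sum_{k,l}\sum_\pm c_{k,l}^2\jb{t\pm\theta_k\cdot(x-l)}^{-3/2}.
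\]
This is a plane wave weight, the first term having direction $0$. Since $s>\frac12$, we can choose
$\gamma$, then $\varepsilon$, then $r<\infty$, such that
\[
1<\gamma<\min\{2s,\tfrac32\},\qquad\varepsilon=s-\frac\gamma2>0,\qquad
r>\frac d\varepsilon,\qquad\gamma-\frac6r>1 .
\]
Let $\tilde F^\omega=\jb\nabla^\varepsilon F^\omega$, $\tilde F_{k,l}=\jb\nabla^\varepsilon F_{k,l}$
and $\sigma^2=\sum_{k,l}|\tilde F_{k,l}|^2$. The amplitudes of $\tilde F_{k,l}$ are
$\jb\xi^\varepsilon a_{k,l}^\pm$, and their $C^{d+1}$ norms are $O(\jb k^{-\gamma/2}c_{k,l})$. Also,
\[
\jb k^{-\gamma}\rho_k(t)^{-3/2}\le\big(\jb k\rho_k(t)\big)^{-\gamma}
=\big(\jb k^2+t^2\big)^{-\gamma/2}\le\jb t^{-\gamma}.
\]
Summing \eqref{slab} and the squared $L^2$ bound of Lemma \ref{packet} over $k,l$, we obtain
\begin{equation}\label{square}
\sigma(t,x)^2\lesssim\jb t^{-\gamma}W(t,x),\qquad\int\sigma(t,x)^2\,dx\lesssim1 .
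\end{equation}

Now put $\Lambda_0^\omega(t)=\|W(t)^{-1/2}\tilde F^\omega(t)\|_{L^r_x}^2$. By Lemma \ref{khinchin},
\eqref{square} and the lower bound $W\ge\jb t^{-3/2}$,
\[
\mathbb E\big[\Lambda_0^\omega(t)^{r/2}\big]\lesssim\int\Big(\frac{\sigma^2}W\Big)^{r/2}dx
\lesssim\jb t^{-\gamma(\frac r2-1)}\int\frac{\sigma^2}W\,dx\lesssim\jb t^{3-\frac{\gamma r}2}.
\]
By H\"older's inequality, $\mathbb E\,\Lambda_0^\omega(t)\lesssim\jb t^{-\gamma+6/r}$, which is
integrable in $t$. Hence $\Lambda_0^\omega\in L^1(\R)$ almost surely.

It remains to pass from $L^r_x$ to a pointwise bound. We have $F^\omega(t)=J*\tilde F^\omega(t)$,
where the Bessel kernel $J$ of $\jb\nabla^{-\varepsilon}$ satisfies
$0<J(y)\lesssim|y|^{\varepsilon-d}e^{-|y|/2}$; see \cite[Section 1.2]{Gra}. Since
$\varepsilon r>d$, the function $\jb y^{3/4}J(y)$ belongs to $L^{r'}$. The inequality
$\jb{a+b}^{-1}\le2\jb b\jb a^{-1}$, applied to each term of $W$, gives
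$W(t,x-y)\lesssim\jb y^{3/2}W(t,x)$. Thus, by H\"older's inequality,
\begin{align*}
|F^\omega(t,x)|&\lesssim W(t,x)^{1/2}\int\jb y^{3/4}J(y)\,
\frac{|\tilde F^\omega(t,x-y)|}{W(t,x-y)^{1/2}}\,dy\\
&\lesssim W(t,x)^{1/2}\Lambda_0^\omega(t)^{1/2}.
\end{align*}
This is (ii), with $\Lambda^\omega$ a constant multiple of $\Lambda_0^\omega$.
\end{proof}

\end{document}
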